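\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}

\title{Peng's Maximum Principle for Reflected Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

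\begin{document}
\maketitle

\begin{abstract}
We prove a second order maximum principle for controlled diffusions that are obliquely reflected at the boundary of a smooth domain. The coefficients may be random, the control acts on the noise, and the control set need not be convex. The noise has to be non-degenerate only in the direction normal to the boundary. The adjoint equations carry Dirichlet conditions at the times when the optimal trajectory is on the boundary. Peng's inequality holds as soon as the component of the first adjoint state along the reflection field is at most a multiple of the distance to the boundary. This bound is automatic under a Lie bracket condition, which always holds in dimension one. Without the bracket condition the principle is false: we construct an optimal control that violates it for every choice of adjoint states.
\end{abstract}

{\small\noindent\textit{Mathematics Subject Classification (2020):} 93E20, 49K45, 60H10, 60J55.\\
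\textit{Keywords:} stochastic maximum principle, reflected diffusions, spike variation, second order adjoint equation.}

\section{Introduction}

This paper concerns the optimal control of a diffusion that is confined to a smooth domain $D\subset\R^n$ by reflection along a vector field $\gamma$. Given $T>0$ and $x_0\in\overline D$, the problem is to minimize
\begin{equation}\label{cost}
J(u)=\E\Big[\int_0^T l(t,X_t,u_t)\,\dd t+m(X_T)\Big]
\end{equation}
subject to
\begin{equation}\label{state}
\begin{cases}
\dd X_t=b(t,X_t,u_t)\,\dd t+\sum_{j=1}^d\sigma^j(t,X_t,u_t)\,\dd W^j_t+\gamma(X_t)\,\dd L_t,\qquad X_0=x_0,\\
X_t\in\overline D,\qquad \int_0^T\one_D(X_t)\,\dd L_t=0 .
\end{cases}
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion with augmented natural filtration $(\mathcal F_t)$, and $L$ is continuous, adapted and nondecreasing with $L_0=0$. The controls are the progressively measurable processes with values in a separable metric space $U$. All of $b,\sigma,l,m$ may be random.

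We look for a necessary condition for optimality. Without reflection, the answer is the maximum principle of Peng \cite{Peng}, see also \cite{YZ}. A change of the control on a time interval of length $\eps$ moves the state by $\sqrt\eps$, so the cost has to be expanded to second order. The quadratic terms are then represented by a matrix-valued backward stochastic differential equation (BSDE). The method has been carried over to mean-field equations \cite{BDL}, to stochastic partial differential equations \cite{FHT}, and to singular control \cite{BM}, where the finite variation term is a control and does not react to the perturbation.

Controlled reflected diffusions have mostly been treated by dynamic programming, which leads to Bellman equations with Neumann or oblique boundary conditions \cite{LT,LiT,GSV}. For random coefficients see \cite{BQ,BLL}. Necessary conditions are known for deterministic sweeping processes \cite{PFS}. The recent paper \cite{BK} gives a variational inequality with a residual term for problems where a backward component is reflected and the noise is uncontrolled. As far as we know, no version of Peng's principle has been available for \eqref{state}, even on the half-line.

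The obstacle is the poor regularity of the reflected flow. Its first derivative exists under suitable assumptions \cite{DZ,Bur,And,LR}, but it jumps at the boundary. The flow is not twice differentiable in mean square, as the flow $x\mapsto\max\{x+W_t,\,W_t-\min_{[0,t]}W\}$ on the half-line shows. Hence there is no second order variational equation to dualize. The Hessian formulas of \cite{CTW} for Neumann semigroups concern uncontrolled elliptic diffusions.

We use no variational equations. Instead we pair the adjoint states with the true difference of the two trajectories, a device that appears without reflection in \cite{KSS}. Let $\psi$ be a defining function of $D$. We construct a first adjoint state $p$ for which $\gamma\cdot p$ vanishes at the boundary, and a second adjoint state $P$ for which $P\gamma$ is prescribed at the boundary in terms of $p$ and a scalar process $\Gamma$. This yields an expansion of the cost with two explicit boundary terms, valid in every smooth domain (Proposition \ref{expansion}). Both terms are nonpositive if $\gamma\cdot p\le\Gamma\psi$, and Peng's inequality follows (Theorem \ref{main}). We prove that such a $\Gamma$ exists whenever the Lie brackets $[\gamma,\sigma^j]$ are parallel to $\gamma$ on $\partial D$. This covers intervals and half-lines, half-spaces with constant reflection direction and state-independent noise, and linear noise with radial reflection. The drift is unrestricted by this condition.

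The bracket condition cannot be dropped. In Theorem \ref{counter} we construct a problem in the half-plane whose optimal control satisfies Peng's inequality for no finite matrix $P$. That example has a random terminal cost. We do not know whether the same failure can occur with smooth deterministic data, and we do not treat domains with corners.

Section \ref{sec:pre} contains the assumptions and estimates for the distance to the boundary. Spike variations are estimated in Section \ref{sec:spike}. Section \ref{sec:adj} introduces the adjoint equations and expands the cost. The maximum principle is proved in Section \ref{sec:mp}, and the counterexample is given in Section \ref{sec:counter}. Appendix \ref{app} solves general linear BSDEs with Dirichlet conditions.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

\begin{itemize}
\item Subscripts $x$ and $xx$ denote gradients, Jacobians and Hessians, and $p\cdot\gamma_{xx}=\sum_ip_i\gamma^i_{xx}$. Repeated indices $j$ are summed. The bracket is $[\gamma,\sigma^j]=\sigma^j_x\gamma-\gamma_x\sigma^j$.
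\item $\E_t$ and $\PP_t$ denote conditioning on $\mathcal F_t$, and $Y^*=\sup_{t\le T}|Y_t|$.
\item The constants $c,C>0$, and those implicit in $O(\cdot)$, are deterministic and may change from line to line.
\item For random variables, $Y^\eps=\cO(\eps^a)$ means that $\|Y^\eps\|_{L^r}\le C_r\eps^a$ for every $r<\infty$.
\end{itemize}

\subsection{Assumptions}

\begin{assumption}\label{a1}
We have $D=\{\psi>0\}$, where $\psi\in C_b^\infty(\R^n)$, $\gamma\in C_b^\infty(\R^n;\R^n)$, and $\gamma\cdot\psi_x=1$ on $\{|\psi|\le r_0\}$ for some $r_0>0$.
\end{assumption}

After a rescaling of $\gamma$, this includes every bounded smooth domain with a smooth inward oblique field, and every half-space with a constant inward oblique field. The flow of $-\gamma$ leads from a point $x$ with $0\le\psi(x)\le r_0$ to $\partial D$ in time $\psi(x)$. Consequently,
\begin{equation}\label{vanish}
\text{a bounded Lipschitz function that vanishes on $\partial D$ is $O(\psi)$ on $\overline D$.}
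\end{equation}

\begin{assumption}\label{a2}
The functions $b,\sigma,l$ are progressively measurable in $(t,\omega)$ and continuous in the control, and $m$ is $\mathcal F_T$-measurable. The quantities $b$, $\sigma$, $l(t,0,v)$, $m(0)$ are bounded. The first and second $x$-derivatives of $b,\sigma,l,m$ exist and are bounded, and the second derivatives are uniformly Lipschitz in $x$. The compatibility condition $\gamma\cdot m_x=0$ holds on $\partial D$.
\end{assumption}

Equation \eqref{state} then has a unique solution for every control, cf.\ \cite{LS,DI}. Indeed, in local coordinates that straighten $\gamma$ it is an equation with Lipschitz coefficients and normal reflection in a half-space, where the Skorokhod map is Lipschitz.

From now on we fix a control $u$ with solution $(X,L)$. It is assumed optimal only in Section \ref{sec:mp}. We write $b(t)=b(t,X_t,u_t)$, and likewise for other coefficients. When the arguments of $\psi$, $\gamma$ or their derivatives are omitted, they are evaluated at $X_t$.

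\begin{assumption}\label{a3}
There is $c_0>0$ such that $|\sigma(t)^\top\psi_x(X_t)|\ge c_0$ whenever $\psi(X_t)\le r_0$.
\end{assumption}

Assumptions \ref{a1}--\ref{a3} are in force throughout. The following condition is used only where it is mentioned:
\begin{equation}\tag{B}\label{B}
[\gamma,\sigma^j](t,x,v)\in\R\,\gamma(x)\qquad\text{for all }x\in\partial D\text{ and all }j,t,v,\omega .
\end{equation}

\begin{remark}
Condition \eqref{B} holds if $n=1$, and if $\gamma$ and $\sigma$ do not depend on $x$. It also holds if, near $\partial D$, the fields $\sigma^j$ are linear in $x$ and $\gamma(x)$ is a multiple of $x$. It fails in general for constant $\sigma$ and normal reflection at a curved boundary.
\end{remark}

\begin{remark}
A boundary cost $\E\int_0^Tk(X_t)\,\dd L_t$ with $k\in C_b^\infty$ can be absorbed into $l$ and $m$ by applying It\^o's formula to $(k\psi)(X)$. The compatibility condition then reads $\gamma\cdot m_x+k=0$.
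\end{remark}

\subsection{The Distance to the Boundary}

Set
\[
R_t=\psi(X_t),\qquad \cZ=\{t\in[0,T]:R_t=0\},\qquad \theta_t=\inf\{s\ge t:R_s=0\}\wedge T .
\]
Then $\dd R=\beta\,\dd t+\alpha\cdot\dd W+\dd L$ with $\alpha,\beta$ bounded and $|\alpha|\ge c_0$ on $\{R\le r_0\}$. By Skorokhod's lemma,
\begin{equation}\label{sko}
L_s-L_t\le\sup_{t\le r\le s}\Big|\int_t^r\beta\,\dd t'+\alpha\cdot\dd W\Big|,\qquad t\le s .
\end{equation}
The same bound holds for any other control. So the moments of $L_T$ are bounded uniformly in the control.

\begin{lemma}\label{null}
Almost surely, $\cZ$ has Lebesgue measure zero. For each $s\in(0,T]$ we have $R_s>0$ almost surely.
\end{lemma}

\begin{proof}
The occupation formula gives $\int\one_{\cZ}|\alpha|^2\dd t=0$, which is the first claim. The process $R^2$ has no $\dd L$ term, and its drift satisfies $2R\beta+|\alpha|^2\ge c-CR^2$. Hence $\E_tR_s^2\ge c(R_t^2+s-t)$ for $t<s$. By \eqref{sko}, $\E_tR_s^4\le C(R_t^2+s-t)^2$. The Cauchy--Schwarz inequality gives $\PP_t(R_s>0)\ge c$. Letting $t\uparrow s$, we obtain $\one_{\{R_s>0\}}\ge c$.
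\end{proof}

For $\kappa\ge1$ put $\cE^\kappa_{t,s}=\exp(-\kappa(L_s-L_t))$.

\begin{lemma}\label{survival}
For $t<s\le T$ and $\kappa\ge1$,
\[
\E_t[\cE^\kappa_{t,s}R_s]\le C(R_t+\kappa^{-1}),\qquad
\E_t[\cE^\kappa_{t,s}]\le C\,\frac{R_t+\kappa^{-1}}{\sqrt{s-t}} .
\]
The same holds after a Girsanov transformation with bounded kernel.
\end{lemma}

\begin{proof}
Let $w(r)=1-e^{-Nr}$. The drift of $w(R)$ is $Ne^{-NR}(\beta-\frac N2|\alpha|^2)$. There is $N_0$ such that for all $N\ge N_0$ this drift is at most
\[
Cw(R)-cN^2e^{-NR},
\]
with $c,C$ independent of $N$. On $\{R\le r_0\}$ this follows from $|\alpha|\ge c_0$. On $\{R>r_0\}$ it holds because $N^2e^{-Nr_0}$ is bounded and $w(R)$ is bounded below. In the differential of $\cE^\kappa_{t,\cdot}\,(w(R)+N/\kappa)$ the $\dd L$ terms cancel. Gr\"onwall's inequality therefore gives
\[
\E_t[\cE^\kappa_{t,s}w(R_s)]+N^2\,\E_t\int_t^s\cE^\kappa_{t,r}e^{-NR_r}\dd r\le CN(R_t+\kappa^{-1}).
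\]
Since $R$ is bounded, the choice $N=N_0$ proves the first estimate. Next, $\cE^\kappa_{t,\cdot}$ is nonincreasing and $w(R)+e^{-NR}=1$, so
\[
(s-t)\,\E_t\cE^\kappa_{t,s}\le C\big((s-t)N+N^{-1}\big)(R_t+\kappa^{-1}).
\]
Take $N=N_0\sqrt{T/(s-t)}$. A bounded Girsanov kernel only changes $\beta$ by a bounded process.
\end{proof}

We use three spaces of processes with values in Euclidean spaces. The suprema run over stopping times $\nu\le T$.
\begin{itemize}
\item $\cB$ consists of the progressive $z$ with $\|z\|_{\cB}^2=\sup_\nu\|\E_\nu\int_\nu^T|z|^2\dd t\|_\infty<\infty$.
\item $\cV$ consists of the continuous adapted $V$ of finite variation such that $V_0=0$, the measure $\dd V$ is carried by $\operatorname{supp}\dd L\subset\cZ$, and $\sup_\nu\|\E_\nu\int_\nu^T|\dd V|\|_\infty<\infty$.
\item $\cS$ consists of the bounded $Y$ with $\dd Y=a\,\dd t+z^j\dd W^j+\dd V$, where $a,z\in\cB$ and $V\in\cV$.
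\end{itemize}
The decomposition in $\cS$ is unique by Lemma \ref{null}. We have $L\in\cV$ by \eqref{sko}, so $\cS$ is stable under multiplication by $\phi(X)$ for $\phi\in C_b^\infty$. Recall the energy inequality \cite{Kaz}: if $A$ is continuous, adapted and nondecreasing, and $\E_\nu[A_T-A_\nu]\le c$ for all $\nu$, then $\E_\nu[(A_T-A_\nu)^k]\le k!\,c^k$. Thus $\int_0^T|z|^2\dd t$ and $\int_0^T|\dd V|$ have all moments for $z\in\cB$ and $V\in\cV$.

\section{Spike Variations}\label{sec:spike}

Fix a second control $(v_t)$ and a time $\tau\in[0,T)$. Let $u^\eps$ equal $v$ on $I_\eps=[\tau,\tau+\eps]$ and $u$ elsewhere, and let $(X^\eps,L^\eps)$ be the corresponding solution. Put
\[
\xi=X^\eps-X,\qquad R^\eps=\psi(X^\eps),\qquad \Delta L=L^\eps-L,\qquad
S^\eps=\int_0^TR\,\dd L^\eps+\int_0^TR^\eps\dd L .
\]
For a coefficient $\phi$ write $\Delta\phi=\phi(t,X^\eps_t,u^\eps_t)-\phi(t)$. Then $|\Delta b|+|\Delta\sigma|\le C(|\xi|+\one_{I_\eps})$. It\^o's formula gives
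\begin{equation}\label{deltaR}
R^\eps-R=A^\eps+\Delta L,
\end{equation}
where $A^\eps$ is an It\^o process started at $0$ whose coefficients are also bounded by $C(|\xi|+\one_{I_\eps})$.

\begin{proposition}\label{basic}
We have $\xi^*=\cO(\eps^{1/2})$, $(\Delta L)^*=\cO(\eps^{1/2})$ and $S^\eps=\cO(\eps)$.
\end{proposition}

\begin{proof}
We use a weighted distance as in \cite{LS}. Let
\[
\Pi=I-\gamma\psi_x^\top,\qquad G=\Pi^\top\Pi+\psi_x\psi_x^\top .
\]
The matrix $G$ is uniformly positive definite, since $h=\Pi h+(\psi_x\cdot h)\gamma$ for all $h$. Moreover $G\gamma=\psi_x$ on $\partial D$. Define
\[
\Theta(x,y)=e^{-\kappa(\psi(x)+\psi(y))}\,h^\top\big(G(x)+G(y)\big)h,\qquad h=y-x .
\]
For $x\in\partial D$ and $y\in\overline D$ we have $\psi_x(x)\cdot h=\psi(y)+O(|h|^2)$. Hence
\[
\gamma(x)\cdot\Theta_x(x,y)=e^{-\kappa\psi(y)}\big[-\kappa\,h^\top(G(x)+G(y))h-4\psi(y)+O(|h|^2)\big]\le-c\,\psi(y)
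\]
for a large fixed $\kappa$. The same holds with $x$ and $y$ exchanged. It\^o's formula for $\Theta(X,X^\eps)$ now yields
\[
|\xi_t|^2+\int_0^tR\,\dd L^\eps+\int_0^tR^\eps\dd L\le C\Big(\eps+\int_0^t|\xi|^2\dd s+|N_t|\Big),
\]
where $N$ is a martingale with $\langle N\rangle_t\le C\sup_{s\le t}|\xi_s|^2\,(\eps+\int_0^t|\xi|^2\dd s)$. The Burkholder--Davis--Gundy (BDG), Young and Gr\"onwall inequalities give the bounds on $\xi^*$ and $S^\eps$. The bound on $\Delta L$ follows from \eqref{deltaR}.
\end{proof}

The two expressions in the next proposition would contribute to the cost at order $\eps$ if we estimated them by Proposition \ref{basic} alone. We need them to be smaller.

\begin{proposition}\label{fine}
\begin{enumerate}
\item[(i)] If $M\in\cS$ is matrix-valued, then $\int_0^T\xi^\top M\xi\,\dd\Delta L=\cO(\eps^{3/2})$.
\item[(ii)] If $V\in\cV$, then $\big\|\int_0^TR^\eps|\dd V|\big\|_{L^2}=o(\eps^{1/2})$.
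\end{enumerate}
\end{proposition}

\begin{proof}
(i) For a continuous semimartingale $Y=Y_0+N+A$ put $[\![Y]\!]=|Y_0|+\langle N\rangle_T^{1/2}+\int_0^T|\dd A|$. The product rule and the BDG inequality give $\|[\![YY']\!]\|_{L^r}\le C_r\|[\![Y]\!]\|_{L^{2r}}\|[\![Y']\!]\|_{L^{2r}}$. The process $\eta=\xi-\gamma(X)\Delta L$ satisfies
\[
\dd\eta=\Delta b\,\dd t+\Delta\sigma^j\dd W^j+\big(\gamma(X^\eps)-\gamma(X)\big)\dd L^\eps-\Delta L\,\dd\gamma(X),
\]
so $[\![\eta]\!]=\cO(\eps^{1/2})$. Therefore $\xi^\top M\xi=\sum_{i=0}^2a_i(\Delta L)^i$ with $[\![a_i]\!]=\cO(\eps^{1-i/2})$. As $\Delta L$ is continuous and of finite variation,
\[
(i+1)\int_0^Ta_i(\Delta L)^i\,\dd\Delta L=a_i(T)(\Delta L_T)^{i+1}-\int_0^T(\Delta L)^{i+1}\dd a_i=\cO(\eps^{3/2}).
\]

(ii) The process $L^\eps$ is constant on intervals where $R^\eps>R$. Let $s<t$ be points of $\cZ$ with $R^\eps_t>0$. Apply \eqref{deltaR} from the last time in $[s,t]$ at which $R^\eps\le R$, or from $s$ if there is no such time. This gives
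\begin{equation}\label{osc}
R^\eps_t\le R^\eps_s+\operatorname{osc}_{[s,t]}A^\eps ,
\end{equation}
which is trivially true also when $R^\eps_t=0$. Fix $a,\delta>0$, let $\eps<\delta$, and put
\[
F=\{t\in[\tau+2\delta,T]:L_t-L_{t-\delta}\ge a\}.
\]
For $t\in F\cap\cZ$, average \eqref{osc} over $s\in[t-\delta,t]$ with respect to $\dd L$. We get $R^\eps_t\le S^\eps/a+w_\delta$, where $w_\delta$ is the modulus of continuity of $A^\eps$ on $[\tau+\delta,T]$ at scale $\delta$. Cover this interval by $O(1/\delta)$ intervals of length $2\delta$. The BDG inequality then shows $\|w_\delta\|_{L^4}\le C\delta^{1/4}\eps^{1/2}$. On the rest of $\cZ$ we use $R^\eps\le C\xi^*$, and $R^\eps=0$ before time $\tau$. Hence
\[
\limsup_{\eps\to0}\eps^{-1/2}\Big\|\int_0^TR^\eps|\dd V|\Big\|_{L^2}\le C\delta^{1/4}+C\Big\|\int_{[\tau,T]\setminus F}|\dd V|\Big\|_{L^4}.
\]
The points $t\in\operatorname{supp}\dd L$ with $L_t=L_{t-\delta}$ are at least $\delta$ apart, so they form a $|\dd V|$-null set. As $a\downarrow0$, the last integral therefore decreases to the variation of $V$ on $[\tau,\tau+2\delta]\cap[0,T]$. Now let $\delta\downarrow0$.
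\end{proof}

\section{Adjoint Equations}\label{sec:adj}

\subsection{First Order Adjoint Equation}

The Hamiltonian is $H(t,x,v)=l(t,x,v)+p_t\cdot b(t,x,v)+q^j_t\cdot\sigma^j(t,x,v)$. The first order adjoint equation is
\begin{equation}\label{adj1}
\begin{cases}
\dd p=-H_x(t)\,\dd t+q^j\dd W^j-\gamma_x^\top p\,\dd L+\psi_x\,\dd K,\qquad p_T=m_x(X_T),\\
\gamma\cdot p=0\quad\text{on }\cZ .
\end{cases}
\end{equation}
The scalar process $K$ is part of the unknown.

\begin{theorem}
Equation \eqref{adj1} has a unique solution $(p,q,K)\in\cS\times\cB\times\cV$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{system} with $B(x)p=\gamma(x)\cdot p$, $N(x)\lambda=\lambda\psi_x(x)$ and $h=0$.
\end{proof}

Put $\pi=\gamma\cdot p$. By It\^o's formula,
\begin{equation}\label{pi}
\dd\pi=\big(O(1)-q^j\cdot[\gamma,\sigma^j](t)\big)\dd t+z^j\dd W^j+\dd K,\qquad z^j=\gamma\cdot q^j+O(1).
\end{equation}
The two $\dd L$ terms cancel here. By Assumption \ref{a2} and \eqref{vanish}, $|\pi_T|\le CR_T$. The next estimate plays the role of the barrier estimate for the second normal derivative in oblique derivative problems \cite{LT}.

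\begin{proposition}\label{slope}
If \eqref{B} holds, or if $q$ is bounded, then $|\pi|\le CR$.
\end{proposition}

\begin{proof}
Under \eqref{B} set $\lambda^j=\psi_x\cdot[\gamma,\sigma^j]$. Then $[\gamma,\sigma^j]=\lambda^j\gamma+O(\psi)$ by \eqref{vanish}. If $q$ is bounded, set $\lambda=0$. In both cases $\lambda$ is bounded and \eqref{pi} becomes
\[
\dd\pi=O(1+R|q|)\,\dd t+z^j(\dd W^j-\lambda^j\dd t)+\dd K .
\]
Let $\tilde\E$ be the expectation under which $W-\int\lambda\,\dd t$ is a Brownian motion. By the Cauchy--Schwarz and energy inequalities, $q$ has finite $\cB$-norm also under $\tilde\E$. Since $K$ is constant on $[t,\theta_t]$,
\begin{equation}\label{pirep}
|\pi_t|\le C\,\tilde\E_t\Big[R_T\one_{\{\theta_t=T\}}+\int_t^{\theta_t}(1+R_s|q_s|)\,\dd s\Big].
\end{equation}
We have $\one_{\{s\le\theta_t\}}\le\cE^\kappa_{t,s}$ for every $\kappa$. So Lemma \ref{survival} gives
\begin{equation}\label{killed}
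\tilde\E_t[\one_{\{s\le\theta_t\}}R_s]\le CR_t,\qquad\tilde\E_t[\one_{\{s\le\theta_t\}}]\le CR_t/\sqrt{s-t}.
\end{equation}
This bounds the terms in \eqref{pirep} without $q$ by $CR_t$. For the remaining term let $h_k=4^{-k}(T-t)$ and $s_k=t+h_k$, $k\ge0$. By \eqref{sko} and the Cauchy--Schwarz inequality,
\[
\tilde\E_{s_{k+1}}\int_{s_{k+1}}^{s_k}R_s|q_s|\,\dd s\le C\sqrt{h_k}\,\big(R_{s_{k+1}}+\sqrt{h_k}\big).
\]
Multiply by $\one_{\{s_{k+1}\le\theta_t\}}$ and apply $\tilde\E_t$. By \eqref{killed} the result is at most $C\sqrt{h_k}R_t$. Summing over $k$ finishes the proof.
\end{proof}

\subsection{Second Order Adjoint Equation}

Let $\Gamma\in\cS$ be scalar, for instance a constant. The second order adjoint equation, for a symmetric matrix $P$, is
\begin{equation}\label{adj2}
\begin{cases}
\dd P=-\big(b_x^\top P+Pb_x+(\sigma^j_x)^\top P\sigma^j_x+(\sigma^j_x)^\top Q^j+Q^j\sigma^j_x+H_{xx}\big)(t)\,\dd t+Q^j\dd W^j\\
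\qquad\quad-\big(\gamma_x^\top P+P\gamma_x+p\cdot\gamma_{xx}\big)\dd L+\psi_{xx}\,\dd K+\psi_x\,\dd\Lambda^\top+\dd\Lambda\,\psi_x^\top,\\
P_T=m_{xx}(X_T),\\
P\gamma+\gamma_x^\top p=\Gamma\psi_x\quad\text{on }\cZ .
\end{cases}
\end{equation}
Away from the boundary this is Peng's equation. The $\R^n$-valued process $\Lambda$ is part of the unknown.

\begin{theorem}\label{wp2}
For every $\Gamma\in\cS$, equation \eqref{adj2} has a unique solution $(P,Q,\Lambda)\in\cS\times\cB\times\cV$. It depends only on the values of $\Gamma$ on $\cZ$.
\end{theorem}

\begin{proof}
Note that $H_{xx}\in\cB$. Apply Theorem \ref{system} on the space of symmetric matrices with $B(x)P=P\gamma(x)$, $h=\Gamma\psi_x-\gamma_x^\top p$ and
\[
N(x)\lambda=\psi_x\tilde\lambda^\top+\tilde\lambda\psi_x^\top,\qquad\tilde\lambda=\lambda-\tfrac12(\gamma\cdot\lambda)\psi_x .
\]
On $\partial D$ we have $BN=I$, and $\lambda\mapsto\tilde\lambda$ has the bounded inverse $\lambda=\tilde\lambda+(\gamma\cdot\tilde\lambda)\psi_x$. The last claim follows from uniqueness.
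\end{proof}

The defect $e=P\gamma+\gamma_x^\top p-\Gamma\psi_x$ belongs to $\cS$ and vanishes on $\cZ$.

\begin{lemma}\label{defect}
The process $e'=e-(\gamma\cdot e)\psi_x$ satisfies $|e'|\le CR^{3/4}$.
\end{lemma}

\begin{proof}
The terminal value $e'_T$ is the value at $X_T$ of the function
\[
(I-\psi_x\gamma^\top)\big((\gamma\cdot m_x)_x-\Gamma_T\psi_x\big).
\]
This function is bounded and Lipschitz, uniformly in $\omega$. It vanishes on $\partial D$, because the gradient of $\gamma\cdot m_x$ is parallel to $\psi_x$ there. Thus $|e'_T|\le CR_T$ by \eqref{vanish}. Since $e'\in\cS$ vanishes on $\cZ$, Lemma \ref{scalar} applies to each of its components.
\end{proof}

\subsection{Expansion of the Cost}

For $v\in U$ put $\delta^v\phi(t)=\phi(t,X_t,v)-\phi(t)$ and
\[
\cH(t,v)=\delta^vH(t)+\tfrac12\,\delta^v\sigma^j(t)^\top P_t\,\delta^v\sigma^j(t).
\]

\begin{proposition}\label{expansion}
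For every $\Gamma\in\cS$, every control $(v_t)$ and every $\tau\in[0,T)$,
\begin{equation}\label{exp}
J(u^\eps)-J(u)=\E\int_{I_\eps}\cH(t,v_t)\,\dd t+\E\int_0^T(\pi-\Gamma R)\,\dd L^\eps+\E\int_0^TR^\eps(\dd K-\Gamma\,\dd L)+o(\eps).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi=p\cdot\xi+\frac12\xi^\top P\xi$. Then $\Phi_0=0$ and $m(X^\eps_T)-m(X_T)=\Phi_T+O(|\xi_T|^3)$. Hence
\[
J(u^\eps)-J(u)=\E\Big[\Phi_T+\int_0^T\Delta l\,\dd t\Big]+O(\eps^{3/2}).
\]
We apply It\^o's formula to $\Phi$. The stochastic integrals have mean zero, since all processes involved have all moments.

\emph{Step 1: the $\dd t$ terms.} The sum of $\Delta l$ and the $\dd t$ coefficient of $\Phi$ is
\begin{align*}
&\big(\Delta H-H_x\cdot\xi-\tfrac12\xi^\top H_{xx}\xi\big)+P\xi\cdot(\Delta b-b_x\xi)+Q^j\xi\cdot(\Delta\sigma^j-\sigma^j_x\xi)\\
&\qquad+\tfrac12\big(P\Delta\sigma^j\cdot\Delta\sigma^j-P\sigma^j_x\xi\cdot\sigma^j_x\xi\big).
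\end{align*}
By Taylor's formula this equals $\one_{I_\eps}\cH(t,v_t)$, up to an error of at most $C(1+|q|+|Q|)(|\xi|^3+\one_{I_\eps}|\xi|)$. The expected time integral of the error is at most
\[
C\eps^{3/2}+C\eps\Big(\E\int_{I_\eps}(1+|q|^2+|Q|^2)\,\dd t\Big)^{1/2}=o(\eps).
\]

\emph{Step 2: the boundary terms.} Put $M=\gamma_x^\top P+P\gamma_x+p\cdot\gamma_{xx}$ and
\[
\Xi=\pi+(P\gamma+\gamma_x^\top p)\cdot\xi+\tfrac12\xi^\top M\xi .
\]
The coefficient of $\dd L^\eps$ in $\dd\Phi$ is $(p+P\xi)\cdot\gamma(X+\xi)=\Xi+O(|\xi|^3)$. The coefficient of $\dd L$ is exactly $-\Xi$. The remaining terms are
\[
\big(\psi_x\cdot\xi+\tfrac12\xi^\top\psi_{xx}\xi\big)\dd K+(\psi_x\cdot\xi)\,\xi\cdot\dd\Lambda .
\]
Taylor's formula gives
\begin{equation}\label{taylorpsi}
\psi_x\cdot\xi+\tfrac12\xi^\top\psi_{xx}\xi=R^\eps-R+O(|\xi|^3).
\end{equation}
With $\tilde M=M-\Gamma\psi_{xx}\in\cS$, it follows that
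\[
\Xi=\pi+\Gamma(R^\eps-R)+e\cdot\xi+\tfrac12\xi^\top\tilde M\xi+O(|\xi|^3).
\]
Now $R^\eps=0$ on the support of $\dd L^\eps$, while $R$, $\pi$ and $e$ vanish on $\cZ$. So the boundary terms of $\dd\Phi$ add up to
\begin{equation}\label{bdry}
(\pi-\Gamma R)\,\dd L^\eps+R^\eps(\dd K-\Gamma\,\dd L)+\tfrac12\xi^\top\tilde M\xi\,\dd\Delta L+(\psi_x\cdot\xi)\,\xi\cdot\dd\Lambda+e\cdot\xi\,\dd L^\eps,
\end{equation}
up to $O(|\xi|^3)(\dd L+\dd L^\eps+|\dd K|)$, whose integral is $\cO(\eps^{3/2})$.

\emph{Step 3: the last three terms of \eqref{bdry} contribute $o(\eps)$.} For the $\dd\Delta L$ term this is Proposition \ref{fine}(i). On $\cZ$ we have $|\psi_x\cdot\xi|\le R^\eps+C|\xi|^2$. So the $\dd\Lambda$ term contributes at most
\[
\|\xi^*\|_{L^2}\Big\|\int_0^TR^\eps|\dd\Lambda|\Big\|_{L^2}+C\eps^{3/2},
\]
which is $o(\eps)$ by Proposition \ref{fine}(ii).

For the last term write $e\cdot\xi=e'\cdot\xi+(\gamma\cdot e)(\psi_x\cdot\xi)$. Lemma \ref{defect} and H\"older's inequality give
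\[
\int_0^T|e'\cdot\xi|\,\dd L^\eps\le C\xi^*(S^\eps)^{3/4}(L^\eps_T)^{1/4}=\cO(\eps^{5/4}).
\]
On the support of $\dd L^\eps$ we have $R\le C\xi^*$ and, by \eqref{taylorpsi}, $|\psi_x\cdot\xi|\le R+C|\xi|^2$. Therefore
\[
\int_0^T|\gamma\cdot e|\,|\psi_x\cdot\xi|\,\dd L^\eps\le C\rho_\eps\big(S^\eps+(\xi^*)^2L^\eps_T\big),\qquad\rho_\eps=\sup\{|e_t|:R_t\le C\xi^*\},
\]
with $\sup\emptyset=0$. The process $e$ is bounded and continuous, and it vanishes where $R$ does. Hence $\rho_\eps\to0$ in $L^2$, and the right-hand side has expectation $o(\eps)$.
\end{proof}

\section{Stochastic Maximum Principle}\label{sec:mp}

\begin{theorem}\label{main}
Let $u$ be optimal, let Assumptions \ref{a1}--\ref{a3} hold, and let $(p,q,K)$ solve \eqref{adj1}.
\begin{enumerate}
\item[(i)] Suppose that $\Gamma\in\cS$ satisfies
\begin{equation}\label{majorant}
\gamma(X_t)\cdot p_t\le\Gamma_t\,\psi(X_t),\qquad t\in[0,T],
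\end{equation}
and let $P$ be given by \eqref{adj2}. Then, $\dd t\otimes\PP$-almost everywhere,
\begin{equation}\label{peng}
H(t,X_t,v)-H(t,X_t,u_t)+\tfrac12\operatorname{Tr}\big(\delta^v\sigma(t)^\top P_t\,\delta^v\sigma(t)\big)\ge0\qquad\text{for all }v\in U.
\end{equation}
\item[(ii)] If \eqref{B} holds, or if $q$ is bounded, then \eqref{majorant} holds with a constant $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is Proposition \ref{slope}. For (i), we first show that
\begin{equation}\label{dK}
\dd K\le\Gamma\,\dd L .
\end{equation}
The process $Y=\Gamma R-\pi$ is a nonnegative continuous semimartingale. By Tanaka's formula \cite[Chapter VI]{RY}, the integral $\int\one_{\{Y=0\}}\dd Y$ is half the local time of $Y$ at $0$, so it is nondecreasing. Since $\cZ\subset\{Y=0\}$, the process $\int\one_{\cZ}\,\dd Y$ is nondecreasing as well. By Lemma \ref{null} and \eqref{pi}, $\one_{\cZ}\,\dd Y=\Gamma\,\dd L-\dd K$. This proves \eqref{dK}.

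By \eqref{majorant} and \eqref{dK}, both boundary terms in \eqref{exp} are nonpositive. Optimality of $u$ therefore gives
\[
\E\int_\tau^{\tau+\eps}\cH(t,v_t)\,\dd t\ge o(\eps)
\]
for every control $(v_t)$ and every $\tau$. By Lebesgue's differentiation theorem, $\E\,\cH(\tau,v_\tau)\ge0$ for almost every $\tau$. Given $v\in U$, choose $v_t=v$ on $\{\cH(t,v)<0\}$ and $v_t=u_t$ elsewhere. Then $\cH(t,v_t)=\min\{\cH(t,v),0\}$, so $\cH(t,v)\ge0$ almost everywhere. Apply this to a countable dense subset of $U$ and use the continuity of $\cH$ in $v$.
\end{proof}

\begin{remark}
No information is lost when $\Gamma$ is the boundary slope of $\pi$. Precisely, suppose that $|\pi-\Gamma R|\le CR^2$. The proof of \eqref{dK}, applied to $\pm\pi$ and $\pm\Gamma+CR$, gives $\dd K=\Gamma\,\dd L$. Moreover $\int|\pi-\Gamma R|\,\dd L^\eps\le C\xi^*S^\eps$. Hence \eqref{exp} reduces to $J(u^\eps)-J(u)=\E\int_{I_\eps}\cH(t,v_t)\,\dd t+o(\eps)$.
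\end{remark}

The next example shows that the threshold in \eqref{majorant} is sharp. In particular, one cannot impose the homogeneous condition $\Gamma=0$.

\begin{example}
Let $D=(0,\infty)$, $\gamma=1$ and $U=[-1,1]$. Let $\psi$ be nondecreasing with $\psi(x)=x$ for $|x|\le1$. Consider
\[
\dd X=\dd W^1+u\,\dd W^2+\dd L,\qquad l=-\tfrac12(1+u^2)\cos x,\qquad m=-\cos x .
\]
By It\^o's formula every control has cost $-\cos x_0$, so $u=0$ is optimal. For this control, $p=\sin X$, $q=(\cos X,0)$ and $K=L$. For constant $\Gamma$, Lemma \ref{scalar} gives $P_t=\cos X_t+(\Gamma-1)\PP_t(\theta_t<T)$. Thus
\[
\cH(t,v)=\tfrac12(\Gamma-1)\,v^2\,\PP_t(\theta_t<T).
\]
Each of \eqref{majorant} and \eqref{peng} holds if and only if $\Gamma\ge1$.
\end{example}

\section{Failure without the Bracket Condition}\label{sec:counter}

\begin{theorem}\label{counter}
There is a problem in the half-plane, with normal reflection, $U=[-1,1]$, $T=4$ and deterministic $b,\sigma,l$, that has the following properties. The control $u=0$ is optimal, and Assumptions \ref{a1}--\ref{a3} hold. For $t<1$, inequality \eqref{peng} is false whatever finite values are assigned to $p_t$, $q_t$ and $P_t$.
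\end{theorem}

\begin{proof}
\emph{Step 1: the problem.} Let $D=\{x_1>0\}$, $\gamma=(1,0)$ and $x_0=(1,0)$. Choose $\varphi\in C_b^\infty(\R)$ with $\varphi(r)=r$ on $[0,4]$ and $\varphi\ge0$ on $[0,\infty)$. Choose a smooth $\vartheta\ge0$ with $\vartheta(r)=0$ for $r\le2$ and $\vartheta(r)=r+1$ for $r\ge3$. The state equation and the costs are
\begin{gather*}
\dd X^1=\one_{\{t<1\}}u\,\dd W^1+\one_{\{t\ge2\}}\dd W^2+\dd L,\qquad\dd X^2=\one_{\{t\ge2\}}\varphi(X^1)\,\dd W^3,\\
l=-\one_{\{t<1\}}F(u^2)+\one_{\{1\le t<2\}}\vartheta(x_1),\qquad m=\zeta x_2 .
\end{gather*}
The bounded random variable $\zeta$ and the continuous function $F$, with $F(0)=0$, are defined below. For $u=0$ we have $X^1=1$ on $[0,2]$, so Assumptions \ref{a1}--\ref{a3} hold. Condition \eqref{B} fails, since $[\gamma,\sigma^3]=(0,1)$ on $\partial D$ for $t\ge2$.

For $t\ge2$ let $B_t=1+W^2_t-W^2_2$ and $\mu_t=\min_{[2,t]}B$. For $k\ge1$ put $\delta_k=2^{-k}$ and $c_k=1/(4k)$, and let $\tau_k$ be the hitting time of $\delta_k$ by $B$. Define
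\[
z_t=\one_{\{B_t-\mu_t\le1\}}\sum_{k\ge1}\frac{c_k}{\delta_k}\,\one_{\{\tau_k\le3\}}\one_{[\tau_k,\tau_k+\delta_k^2]}(t).
\]
Then
\[
\int z\,\dd t\le1,\qquad\int z^2\dd t\le\sum_{i,k}c_ic_k2^{-|i-k|}\le3\sum_kc_k^2\le\tfrac12 .
\]
Let $\nu$ be the first time at which $|\int_2^tz\,\dd W^3|=1$, capped at $4$. Put $\tilde z=z\one_{[2,\nu]}$ and $\zeta=\int_2^4\tilde z\,\dd W^3$. Then $|\zeta|\le1$, and Doob's inequality gives $\PP(\nu=4\mid W^2)\ge\frac12$. The triple $(\tilde z,B,\mu)$ is independent of $\mathcal F_1$.

\emph{Step 2: a lower bound for the cost.} Let $u$ be any control. Put $h=\int_0^1u\,\dd W^1$ and $h'=X^1_1-1\ge h$. For $t\ge2$, Skorokhod's formula reads
\[
X^1_t=B_t-\mu_t+(h'+\mu_t)^+ .
\]
On $\{z_t>0\}$ we have $B_t-\mu_t\le1$ and $\mu_t\le\frac12$. If in addition $X^1_t>4$, then $X^1_1>3$ and $X^1_t\le X^1_1+1=\vartheta(X^1_1)$. Hence $\varphi(X^1_t)\ge X^1_t-\vartheta(X^1_1)$ on $\{z_t>0\}$. By It\^o's isometry, $\E[\zeta X^2_4]=\E\int\tilde z\,\varphi(X^1)\,\dd t$. Therefore
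\[
J(u)\ge\E\int_2^4\tilde z_t\big(B_t-\mu_t+(h+\mu_t)^+\big)\dd t-\E\int_0^1F(u_t^2)\,\dd t,
\]
with equality for $u=0$. Define
\[
\chi(y,\mu)=(y+\mu)^+-\mu^+-y\one_{\{\mu>0\}}\ge0,\qquad g(y)=\E\int_2^4\tilde z_t\,\chi(y,\mu_t)\,\dd t .
\]
Since $h$ is centered and $\mathcal F_1$-measurable,
\begin{equation}\label{lower}
J(u)-J(0)\ge\E g(h)-\E\int_0^1F(u_t^2)\,\dd t .
\end{equation}

\emph{Step 3: a lower bound for $g$.} Conditioning on $W^2$ gives $g(y)\ge\frac12\E\int z_t\chi(y,\mu_t)\,\dd t$. The probabilities $\PP(\tau_k\le3)$ are bounded below. Let $w$ be a standard Brownian motion with running minimum $\underline w$. By the strong Markov property and scaling, at time $t=\tau_k+\delta_k^2s$ the pair $(B_t-\mu_t,\mu_t)$ is distributed as $\delta_k(w_s-\underline w_s,1+\underline w_s)$, independently of $\tau_k$. By the reflection principle, $(w_s-\underline w_s,-\underline w_s)$ has the density
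\[
2(2\pi s^3)^{-1/2}(a+a')\exp\big(-(a+a')^2/(2s)\big),\qquad a,a'\ge0,
\]
where $\pi$ is the usual constant. This density is bounded below for $a,s\in[\frac12,1]$ and $a'\in[0,2]$. So there is an absolute constant $c_*>0$ with
\[
g(y)\ge c_*\sum_kc_k\,\delta_k\int_{-1}^1\chi(y,\delta_kr)\,\dd r=c_*\sum_kc_kf_{\delta_k}(y).
\]
Here $f_\delta$ is the convex function equal to $y^2/2$ for $|y|\le\delta$ and to $\delta|y|-\delta^2/2$ otherwise.

\emph{Step 4: optimality.} Let $N_t=\int_0^tu\,\dd W^1$, and let $\nu'$ be the first time at which $|N|=\delta$, capped at $1$. Jensen's inequality gives $\E f_\delta(h)\ge\frac12\E N_{\nu'}^2$. Also $\min\{\langle N\rangle_1,\delta^2\}\le\langle N\rangle_{\nu'}+N_{\nu'}^2$. Hence
\[
\E\int_0^1\min\{u_t^2,\delta^2\}\,\dd t\le\E\min\{\langle N\rangle_1,\delta^2\}\le2\E N_{\nu'}^2\le4\E f_\delta(h).
\]
We now define
\[
F(s)=\frac{c_*}4\sum_kc_k\min\{s,\delta_k^2\},\qquad s\ge0 .
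\]
This function is bounded and continuous. By \eqref{lower} and Step 3, $J(u)\ge J(0)$ for every control $u$.

\emph{Step 5: failure of \eqref{peng}.} For $t<1$ the inequality reads
\[
(q^1_t)_1\,v+\tfrac12P^{11}_tv^2-F(v^2)\ge0\qquad\text{for all }v\in[-1,1].
\]
Adding the inequalities for $v$ and $-v$ gives $P^{11}_t\ge2F(v^2)/v^2$. As $v\to0$, the right-hand side tends to $\frac{c_*}2\sum_kc_k=\infty$.
\end{proof}

\appendix

\section{Linear BSDEs with Dirichlet Conditions}\label{app}

We first treat a scalar equation. Processes that vanish on a random closed set and are martingales off it are studied in \cite{AMY}. The penalization by $\cE^\kappa$ goes back to Airault \cite{Air}.

\begin{lemma}\label{scalar}
Let $\zeta$ be bounded and $\mathcal F_T$-measurable, and let $f\in\cB$. There is a unique $(y,z,K)\in\cS\times\cB\times\cV$ with
\[
\dd y=-f\,\dd t+z^j\dd W^j+\dd K,\qquad y_T=\zeta,\qquad y=0\text{ on }\cZ .
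\]
For all $t$ and all stopping times $\nu$,
\begin{equation}\label{rep}
y_t=\E_t\Big[\zeta\one_{\{\theta_t=T\}}+\int_t^{\theta_t}f\,\dd s\Big],\qquad
\E_\nu\int_\nu^T|\dd K|\le\E_\nu\Big[|\zeta|+\int_\nu^T|f|\,\dd s\Big].
\end{equation}
If $|\zeta|\le CR_T$, then $|y|\le CR^{3/4}$.
\end{lemma}

\begin{proof}
Any solution satisfies the first formula in \eqref{rep}, because $K$ is constant on $[t,\theta_t]$. This proves uniqueness. For the other claims we may assume $\zeta,f\ge0$, by linearity. Define
\[
y^\kappa_t=\E_t\Big[\cE^\kappa_{t,T}\zeta+\int_t^T\cE^\kappa_{t,s}f_s\,\dd s\Big].
\]
These processes are nonnegative and uniformly bounded. They satisfy $\dd y^\kappa=-f\,\dd t+z^\kappa\cdot\dd W+\dd K^\kappa$ with $\dd K^\kappa=\kappa y^\kappa\dd L$. Since $y^\kappa\ge0$, the second bound in \eqref{rep} holds for $K^\kappa$. By the energy inequality, $K^\kappa_T$ is bounded in $L^2$.

Let $r=R_t+\kappa^{-1}$ and $s_k=t+4^{-k}(T-t)$. By Lemma \ref{survival},
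\[
\E_t\int_{s_{k+1}}^{s_k}\cE^\kappa_{t,s}f_s\,\dd s\le\E_t[\cE^\kappa_{t,s_{k+1}}]\,\sqrt{s_k-t}\,\|f\|_{\cB}\le C\min\{2^{-k},r\}\le C2^{-k/4}r^{3/4}.
\]
Summing over $k$ and using Lemma \ref{survival} once more, we get
\begin{equation}\label{ykappa}
y^\kappa_t\le Cr^{3/4}+C\min\{1,r/\sqrt{T-t}\}.
\end{equation}
If $\zeta\le CR_T$, the last term can be replaced by $Cr$. By continuity, these bounds hold for all $t<T$ simultaneously.

By Lemma \ref{null}, the time $g=\max(\cZ\cup\{0\})$ is almost surely less than $T$. So \eqref{ykappa} shows that on $\cZ$
\[
y^\kappa\le\epsilon_\kappa:=C\kappa^{-3/4}+C\min\{1,\kappa^{-1}(T-g)^{-1/2}\},
\]
and $\epsilon_\kappa\to0$ boundedly. For $\kappa'\ge\kappa$, the difference $y^\kappa-y^{\kappa'}$ is a martingale on $[t,\theta_t]$ and vanishes at $T$. Hence $|y^\kappa_t-y^{\kappa'}_t|\le\E_t\epsilon_\kappa$. By Doob's inequality, $y^\kappa$ converges uniformly in time, in $L^2$, to a continuous process $y$ that vanishes on $\cZ$. It\^o's formula gives
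\[
\E\int_0^T|z^\kappa-z^{\kappa'}|^2\dd t\le2\E\big[(y^\kappa-y^{\kappa'})^*(K^\kappa_T+K^{\kappa'}_T)\big]\to0 .
\]
So $z^\kappa$ converges to some $z$, and $K^\kappa$ converges uniformly in time, in $L^2$, to some $K$. The limit $K$ is continuous and nondecreasing, and it is constant on every interval where $L$ is. The bounds on $K^\kappa$ and $y^\kappa$ pass to the limit. In particular $K\in\cV$, and It\^o's formula for $y^2$ shows that $z\in\cB$.
\end{proof}

Now let $E,E'$ be Euclidean spaces. Let $B(x):E\to E'$ and $N(x):E'\to E$ be linear maps, of class $C_b^\infty$ in $x$, with $BN=I$ on $\partial D$. Let $F_t(Y,Z)$ and $G_t(Y)$ be linear with bounded progressive coefficients.

\begin{theorem}\label{system}
Let $\zeta$ be bounded and $\mathcal F_T$-measurable, and let $f\in\cB$, $V\in\cV$ and $h\in\cS$. There is a unique $(Y,Z,\Lambda)\in\cS\times\cB\times\cV$ with
\begin{equation}\label{sys}
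\dd Y=-\big(F(Y,Z)+f\big)\dd t+Z^j\dd W^j-G(Y)\,\dd L+\dd V+N(X)\,\dd\Lambda,\qquad Y_T=\zeta,
\end{equation}
and $B(X)Y=h$ on $\cZ$.
\end{theorem}

\begin{proof}
If \eqref{sys} holds, then by It\^o's formula the finite variation part of $B(X)Y-h$ is
\begin{equation}\label{fv}
-\big(\tilde F(Y,Z)+\tilde f\big)\dd t+\dd\Lambda+\tilde G(Y)\,\dd L+\dd\tilde V .
\end{equation}
Here $\tilde F,\tilde G$ are linear with bounded coefficients, $\tilde f\in\cB$ and $\tilde V\in\cV$. None of these depends on $(Y,Z,\Lambda)$.

We work on $[T-\delta,T]$. Let $Y'$ be bounded, continuous and adapted, and let $Z'\in\cB$. Apply Lemma \ref{scalar} componentwise, with driver $\tilde F(Y',Z')+\tilde f$ and terminal value $B(X_T)\zeta-h_T$, and call the solution $(y,z,K)$. Set
\[
\dd\Lambda=\dd K-\tilde G(Y')\,\dd L-\dd\tilde V .
\]
Define $(Y,Z)$ by conditional expectation and martingale representation, as the solution of \eqref{sys} with $(Y',Z')$ inserted in $F$ and $G$.

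The map $(Y',Z')\mapsto(Y,Z)$ is affine, so consider its linear part. Put $a=\|Y'\|_\infty+\|Z'\|_{\cB}$. By \eqref{sko}, \eqref{rep} and the Cauchy--Schwarz inequality, the finite variation part $A$ of $Y$ satisfies
\[
\E_\nu\int_\nu^T|\dd A|\le C\sqrt\delta\,a
\]
for all stopping times $\nu\ge T-\delta$. Hence $\|Y\|_\infty\le C\sqrt\delta\,a$, and It\^o's formula for $|Y|^2$ gives $\|Z\|_{\cB}\le C\sqrt\delta\,a$. So the map is a contraction for some $\delta>0$ that does not depend on $\zeta$.

At the fixed point, \eqref{fv} shows that $B(X)Y-h$ and $y$ have the same finite variation part. They also have the same terminal value, so they coincide, and the boundary condition holds. Conversely, every solution is a fixed point by the uniqueness in Lemma \ref{scalar}. By Lemma \ref{null}, the argument works for any terminal time in $(0,T]$. Finitely many steps give the result on $[0,T]$.
\end{proof}

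\end{document}
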